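# Consistency of multiple imputation under general multivariable missingness mechanisms

Claude

*Autonomous unpublished manuscript*

## Abstract

Standard multiple imputation (MI) ignores the process that generates the missing data. The missing at random (MAR) assumption is sufficient for this to be harmless but is not necessary. Recoverability of the target in a missingness directed acyclic graph (m-DAG) is necessary but not sufficient. Here we give conditions that are both necessary and sufficient, for categorical variables imputed under a saturated model and m-DAGs of any size. Group the incomplete variables into blocks that are independent given the complete variables, and draw an arrow from one block to another when it is associated with the other's missingness. We prove that MI is consistent for the joint distribution exactly when this block graph is acyclic, whatever unmeasured variables are present. When unmeasured causes of missingness act only on the missingness indicators, MI is consistent for the distribution of any set of variables exactly when none of them can reach a cycle. The same criterion decides the regression of an outcome on its direct causes. The criteria can be checked in polynomial time. They show that MI is exact in some m-DAGs that violate MAR, that it can bias a variable that is missing completely at random, and that in the latter class of graphs incomplete auxiliary variables cannot restore consistency.

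## 1 Introduction

Multiple imputation fills in missing values from a model fitted as though the missingness mechanism could be ignored (Rubin, 1987). The usual justification is MAR (Rubin, 1976). With several incomplete variables MAR is hard to assess, and its failure does not imply that a particular estimate is inconsistent.

An m-DAG states missingness assumptions by adding an indicator for each incomplete variable to a causal diagram (Mohan et al., 2013). Most of the resulting theory concerns recoverability, the existence of some consistent estimator (Nabi et al., 2020). Zhang et al. (2023), building on Moreno-Betancur et al. (2018), studied recoverability of the average causal effect (ACE) in ten canonical m-DAGs. To prove failure, they split the target into a recoverable and a non-recoverable part in a very small graph, and transferred the conclusion to larger graphs. They assessed MI in the ten graphs by simulation. Recoverability does not tell an analyst whether MI is among the consistent estimators.

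Existing answers to that question are partial. Mathur et al. (2026a) characterise MAR graphically and use this to select complete auxiliary variables. Mathur and Shpitser (2024) give graphical conditions for the imputation distribution itself to be correct. Madley-Dowd et al. (2025) give an m-DAG procedure for justifying MI of an exposure–outcome association, and Mathur et al. (2026b) and Zhang et al. (2026) treat particular roles of auxiliary variables. Outside the graphical framework, Little et al. (2017) give conditions for ignoring the mechanism for a subset of parameters. Morikawa et al. (2026) study a distributional condition weaker than MAR, called completion-invariant missingness. To our knowledge, none of these determines, for a general m-DAG, exactly which distributions MI estimates consistently.

This paper aims to answer that question for (1) the joint distribution, (2) the distribution of any subset of variables, and (3) outcome regressions. Section 2 introduces three examples. Section 3 states the results and Section 4 applies them. Section 5 discusses their scope, and the Appendix contains the proofs.

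## 2 Motivating examples

Let $V_1$ and $V_2$ be independent incomplete variables with missingness indicators $M_1$ and $M_2$. Consider three m-DAGs with only the following arrows.

- **(a)** $V_1\to M_2$. MAR fails. Among records lacking $V_1$, its distribution depends on $M_2$, so MI imputes it from the wrong distribution.
- **(b)** $V_1\to M_2$ and $V_2\to M_1$. The joint distribution is recoverable (Mohan et al., 2013).
- **(c)** $V_1\to M_2\leftarrow V_2$. Here $V_1$ is missing completely at random, so its observed values estimate its distribution consistently.

We will see that MI is consistent for the whole distribution in (a), and is inconsistent even for the distribution of $V_1$ in (b) and (c).

## 3 Consistency of MI in m-DAGs

### 3.1 Notation, definitions and assumptions

An m-DAG $G$ contains the variables $V$ used in the imputation, any number of unmeasured variables, and binary indicators. We split $V$ into complete variables $C$ and incomplete variables $I$. Each $j\in I$ has an indicator $M_j$, equal to 1 when $V_j$ is missing. The children of an indicator must be indicators. We write $M=\{j:M_j=1\}$ for the missingness pattern.

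The *model* of $G$ consists of all strictly positive laws that factorise according to $G$, on any finite state spaces. Let $p$ be the law of $V$. The observed data determine
$$q_m(v_{-m})={\rm P}(M=m,\ V_{-m}=v_{-m}).$$

In large samples, a saturated model fitted while ignoring the mechanism converges to the maximiser $p^*$ of
$$\Lambda(\pi)=\sum_m\sum_{v_{-m}}q_m(v_{-m})\log\pi(v_{-m}).\tag{1}$$
It is characterised by the self-consistency equation (Turnbull, 1976; Gill et al., 1997)
$$\sum_m\frac{q_m(v_{-m})}{p^*(v_{-m})}=1\quad\text{for all }v.\tag{2}$$
Multiplying (2) by $p^*(v)$ shows that imputing from the conditional distributions of $p^*$ produces completed data with law $p^*$. Thus $p^*$ is the large-sample limit of MI.

**Definition 3.1.** MI is *consistent* for a target in $G$ if the target has the same value under $p^*$ and $p$ for every law in the model of $G$.

**Definition 3.2.** Join two incomplete variables if they are d-connected given $C$. The connected components are the *blocks*. The *block graph* has an arrow $D\to D'$ if some variable in $D$ is d-connected given $C$ to the indicator of some variable in $D'$. Loops $D\to D$ are allowed and count as cycles. A block, and each variable in it, is *tainted* if it lies on a directed cycle or has a directed path to one. Complete variables are untainted.

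Two of the results use the following condition.

**Assumption S.** Every unmeasured parent of an indicator has no parents, and all its children are indicators.

This permits arbitrary unmeasured confounding among substantive variables, arbitrary unmeasured confounding among indicators, and arrows between indicators.

### 3.2 Results for consistency of MI

**Theorem 3.1 (joint distribution).** In any m-DAG, MI is consistent for the joint distribution of the untainted variables. It is consistent for the distribution of all of $V$ if and only if the block graph is acyclic.

**Theorem 3.2 (marginal distributions).** Under Assumption S, MI is consistent for the distribution of a set $Y\subseteq V$ if and only if no member of $Y$ is tainted.

**Theorem 3.3 (regressions).** Let Assumption S hold. Let $Y\in V$ and $X\subseteq V\setminus\{Y\}$, with every incomplete member of $X$ a parent of $Y$. Then MI is consistent for $p(y\mid x)$ if and only if no member of $X\cup\{Y\}$ is tainted.

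**Corollary 3.4.** In the setting of Theorem 3.2 or 3.3, if MI is consistent, it remains consistent after any incomplete auxiliary variables are dropped from the imputation.

Building the block graph takes one d-separation search per incomplete variable, so all three criteria can be checked in polynomial time.

## 4 Application to the examples and the canonical m-DAGs

Table 1 applies the results. In the canonical m-DAGs of Moreno-Betancur et al. (2018), the incomplete confounders, exposure and outcome form one block. Any arrow from one of them to any indicator therefore creates a loop.

**Table 1.** Consistency of MI.

| m-DAG | Block graph | Conclusion |
|---|---|---|
| Example (a) | $1\to2$ | Consistent for the joint distribution |
| Example (b) | $1\rightleftarrows2$ | Inconsistent for both margins |
| Example (c) | $1\to2$, loop at 2 | Inconsistent for both margins |
| Canonical A | One block, no loop | Consistent for the joint distribution, hence for the ACE |
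| Canonical B–J | One block with a loop | Inconsistent for the outcome regression and every incomplete margin |

In example (a), the errors made in different patterns cancel exactly. Example (c) shows that bias travels against the arrows: a variable is biased by imputation merely because it influences the missingness of another biased variable.

## 5 Discussion

We found that the consistency of MI is decided by the cycles of a graph that is easily derived from the m-DAG.

### 5.1 Theoretical work

The proofs of necessity follow the strategy of Zhang et al. (2023). We establish failure in small graphs, transfer it to every graph that contains one, and split the target into correct parts plus one incorrect part. Extending elementary constructions along paths is also familiar from completeness proofs for d-separation (Geiger et al., 1990) and from recent work on non-identifiability (arXiv:2612.11242).

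Two further arguments are needed for MI. The first shows that a cycle of any length biases the margins, although $p^*$ generally has no closed form (Lemma A.4). The second carries that bias backwards along a directed path (Lemma A.5). The equality $p^*=p$ is a completion-invariance property of the kind studied by Morikawa et al. (2026), and Theorem 3.1 identifies the graphs that force it.

### 5.2 Strengths and limitations

The results allow any number of variables and any dependence among indicators. When the block graph is acyclic, $p$ maximises (1) over all laws, so it also does so within any correctly specified parametric model.

Assumption S cannot be dropped from Theorem 3.2. Take $V_1\to V_2\leftarrow U\to M_2$, with $U$ unmeasured and $M_1$ isolated. The single block has a loop. Nevertheless $p(\cdot\mid M_2=0)$ solves (2), and its $V_1$-margin is correct.

We have not characterised margins without Assumption S, or conditional distributions outside Theorem 3.3. For single contrasts such as the ACE we prove only sufficiency. Finally, the criteria do not measure the size of the bias, which can be small, as the simulations of Zhang et al. (2023) illustrate.

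### 5.3 Conclusion

Under the stated conditions, an analyst can decide from the m-DAG whether ignoring the mechanism is guaranteed to give the right answer. When it is not, adding incomplete auxiliary variables will not provide that guarantee.

## Appendix *(Proofs)*

### A.1 Definitions and established results

We use three standard facts.

1. d-separation implies conditional independence, and two sets are d-separated exactly when every pair of their members is (Pearl, 2009).
2. Two vertices outside $C$ are d-connected given $C$ exactly when they are joined by an *open walk*: a walk whose colliders lie in $C$ and whose other vertices do not (Shachter, 1998).
3. A real-analytic function on a connected open set is either identically zero or has a nowhere dense zero set.

### A.2 Properties of the limit

The constructions below use laws with zeros, so we first extend $p^*$ to them.

**Lemma A.1.** Let $d$ variables have support $\Omega$, with ${\rm P}(M=\emptyset\mid v)>0$ on $\Omega$.

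(i) Among laws on $\Omega$, $\Lambda$ has a unique maximiser $p^*$. It is the only positive solution of (2) on $\Omega$, and is analytic in $q$.

(ii) If ${\rm P}(M\ne\emptyset\mid v)<2^{-d-1}$ on $\Omega$, then $p^*$ is the unique maximiser among all laws.

*Proof.* The function $\Lambda(\pi)-\sum_v\pi(v)$ on $(0,\infty)^\Omega$ has negative definite Hessian, and tends to $-\infty$ at the boundary and at infinity. Its stationarity equations are (2). Multiplying them by $\pi(v)$ and summing shows that the solution has total mass one. The implicit function theorem gives analyticity.

For (ii), equation (2) gives $p^*\ge q_\emptyset\ge p/2$. Each term $q_m/p^*$ with $m\neq\emptyset$ is therefore below $2^{-d}$. The partial derivative at any $v\notin\Omega$ is then negative, and concavity gives the claim. ∎

If some variables are always observed, $\Lambda$ splits over their values, which we call *strata*. A maximiser gives the strata their true probabilities and maximises separately within each. Variables that are never observed do not enter $\Lambda$.

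**Lemma A.2 (removal).** In the setting of Lemma A.1, suppose $V_D$ is independent of $(V_{-D},M)$. Then $p^*(v)=p(v_D)\,p^*_{-D}(v_{-D})$, where $p^*_{-D}$ is computed from the other variables and their indicators alone.

*Proof.* Substitute this product into (2). The factors involving $v_D$ cancel. Summing over the indicators of $D$ leaves equation (2) for the other variables. ∎

**Lemma A.3 (limits).** Suppose MI is consistent for $p(y)$ or for $p(y\mid x)$. Take any law that factorises according to $G$, positive or not. For an event $B$ concerning $Y$, put respectively
$$f=1_B\qquad\text{or}\qquad f=1\{X=x\}\,\{1_B-p(B\mid x)\},$$
with $p(x)>0$ in the second case. Then some maximiser $\pi$ of $\Lambda$ satisfies ${\rm E}_\pi f={\rm E}_pf$.

*Proof.* Mix every conditional distribution in the factorisation with the uniform distribution, using weight $1/k$. Along a subsequence, the resulting maximisers $p_k^*$ converge to some $\pi$.

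For every positive $\pi'$ we have $\Lambda_k(p_k^*)\ge\Lambda_k(\pi')$. All terms of $\Lambda_k$ are non-positive, so we may drop from the left those whose limiting weight is zero. Letting $k\to\infty$ gives $\Lambda(\pi)\ge\Lambda(\pi')$. Hence $\pi$ is a maximiser, and the identity for $f$ passes to the limit. ∎

### A.3 Sufficiency

Work within a stratum of $C$. Arrows from untainted blocks lead only to untainted blocks and form no cycle. We can therefore remove the untainted blocks one at a time, each having no arrow to itself or to any remaining block.

At each step, the block is d-separated given $C$ from all other remaining variables and all remaining indicators. Lemma A.2 applies and gives
$$p^*(v)=p(c,v_{I\setminus B})\;p^*_B(v_B\mid c),$$
where $B$ is the set of tainted variables. This proves the first statement of Theorem 3.1 and the "if" parts of all three theorems.

Dropping incomplete variables leaves $C$ unchanged. It can only split blocks and delete arrows, so untainted variables stay untainted. The argument just given uses only d-separation, so Corollary 3.4 follows once necessity is proved.

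### A.4 Inconsistency on a cycle

A *core* is one of the small systems in Table 2. It has a distinguished variable $w$, a bit $\delta$ and a target function $f$. Bits take values 0 and 1, and are fair unless otherwise specified.

**Table 2.** The four cores.

| Core | Variables and law | $\delta$ | $f$ |
|---|---|---|---|
| 1 | One or more variables, including $w$, all equal to one bit | That bit | That bit |
| 2 | Independent bits $y,j$, and $w=yj$ | $j$ | $y$ |
| 3 | A bit $w$, and $y=w\delta$ | An unrecorded bit independent of $w$ | $y$ |
| 4 | A bit $x$, and $y$ equal to $x$ with probability $3/4$; $w$ is one of $x,y$ or a separate copy of it | The other of $x,y$ | $x(y-\tfrac34)$ |

A *cycle model* consists of a core and $n\ge0$ independent fair signs $\xi_1,\dots,\xi_n$. Put $\xi_0=w$. The indicators are independent given all the variables and $\delta$. For $a\ge1$, $\xi_a$ *drives* the indicator of $\xi_{a-1}$, and $\delta$ drives the indicator of $\xi_n$. This means that the missingness probability is a free parameter in $(0,1)$ for each value of the driver. The other core variables have free constant missingness rates.

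**Lemma A.4.** In every cycle model, ${\rm E}_{p^*}f\ne{\rm E}_pf$ for some parameter values.

*Proof.* Let $\xi_{a-1}$ be missing with probability $\theta_{a-1}+\eta_a\xi_a$, and $\xi_n$ with probability $\theta_n+\eta\delta$. Write $\theta=\theta_0$. Let $\langle\cdot,\cdot\rangle$ denote the $L^2$ inner product and $E_m$ conditional expectation given $V_{-m}$. Superscripts, as in $E^{yw}$, name the conditioning variables, and $E$ is the mean.

*Step 1: the derivative of the bias.* Put $\gamma_m={\rm P}(M=m\mid V_{-m})$ and $h=p^*/p$. Equation (2) becomes
$$\sum_m\gamma_m/E_mh=1.$$
At $\eta=0$, Lemma A.2 removes the core and then $\xi_1,\dots,\xi_n$, so $h=1$. There the operator $\mathcal I=\sum_m\gamma_mE_m$ is self-adjoint and positive definite. Let $\mathcal I'$ be its derivative in $\theta_n$.

Since the signs are independent of the core and $\delta$, we have $\sum_m\partial_\eta\gamma_m=\mathcal I'\delta$. Differentiating the displayed equation gives $\mathcal I\,\partial_\eta h=\mathcal I'\delta$, and so
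$$\partial_\eta{\rm E}_{p^*}f\,\big|_{\eta=0}=\langle\delta,\mathcal I'\mathcal I^{-1}f\rangle.\tag{3}$$

*Step 2: eliminating the signs.* For the core alone, with $w$ missing at rate $\theta$, the operator is $J(\theta)=J_0-\theta\Delta$. Here
$$J_0=\sum_{m\not\ni w}g_mE_m,\qquad\Delta=\sum_{m\not\ni w}g_m\,(E_m-E_{m\cup\{w\}}),$$
and $g_m$ are the pattern probabilities of the other core variables. Define
$$\Phi(\theta)=\langle\delta,\Delta J(\theta)^{-1}f\rangle.$$
We show that (3) is not identically zero provided $\Phi$ is not.

Let $\mathcal I_a(e)$ be the operator for the core and $\xi_1,\dots,\xi_a$ when $\xi_a$ is missing at constant rate $e$. It is affine in $e$, and $\mathcal I_0=J$. Separating the patterns in which $\xi_a$ is observed from those in which it is missing gives
$$\mathcal I_a(e)=(1-e)\,(\mathcal I_{a-1}+\eta_a\xi_a\mathcal I_{a-1}')+e\,\mathcal I_{a-1}A_a.\tag{4}$$
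Here $A_a$ averages over $\xi_a$, and $\mathcal I_{a-1}$ is evaluated at $\theta_{a-1}$.

As $J_0$ is positive definite and $0\le\Delta\le J_0$, there is a basis of functions $\varphi$ with $\Delta\varphi=\lambda J_0\varphi$ and $0\le\lambda\le1$. For each such $\varphi$ we construct functions $\varphi_a$ and affine functions $k_a$ with
$$\mathcal I_a(e)\varphi_a=k_a(e)\,J_0\varphi\quad\text{for all }e.$$
Start with $\varphi_0=\varphi$ and $k_0(e)=1-e\lambda$. Put $t_a=k_a'/k_a(\theta_a)$, and set $\varphi_a=(1-\eta_a\xi_at_{a-1})\varphi_{a-1}$. Since $\xi_a^2=1$, equation (4) gives
$$k_a(e)=k_{a-1}(\theta_{a-1})\,\{1-(1-e)\eta_a^2t_{a-1}^2\}.$$
For small $\eta_1,\dots,\eta_n$ we therefore have
$$t_0=\frac{-\lambda}{1-\theta\lambda},\qquad t_a=\frac{\eta_a^2t_{a-1}^2}{1-(1-\theta_a)\eta_a^2t_{a-1}^2}.$$

Expand $f=\sum_\varphi f_\varphi J_0\varphi$. Let $b_\lambda$ be the sum of $f_\varphi\langle\delta,J_0\varphi\rangle$ over the basis functions with eigenvalue $\lambda$. Then (3) equals $\sum_\lambda b_\lambda t_n(\lambda)$, while $\Phi=-\sum_\lambda b_\lambda t_0(\lambda)$. If $\Phi\not\equiv0$, some $b_\lambda$ with $\lambda\ne0$ is non-zero. This settles $n=0$.

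For $n\ge1$, divide (3) by $\prod_a\eta_a^{2^{n-a+1}}$ and let the $\eta_a$ tend to zero. The limit is
$$\sum_\lambda b_\lambda\Big(\frac{\lambda}{1-\theta\lambda}\Big)^{2^n}.$$
Its non-zero terms have distinct poles in $\theta$, so it is not identically zero.

*Step 3: $\Phi\not\equiv0$ for each core.*

*Core 1.* Here $J_0=1$ and $\Delta=\kappa(1-E)$, where $\kappa$ is the probability that all other copies are missing. So $\Phi(0)=\kappa/4$.

*Core 2.* Let $y$ and $j$ be missing at rates $\varepsilon$ and $\kappa$, and put $\bar\delta=\delta-\frac12$. Independence of $y$ and $j$ gives $(J_0-\Delta)\bar\delta=(1-\kappa)\bar\delta$ and $\langle\bar\delta,f\rangle=0$. Hence
$$\Phi(0)=-(1-\kappa)\langle\bar\delta,J_0^{-1}f\rangle.$$
With $P_1=1-E^{yw}$, $P_2=1-E^{jw}$ and $P_3=1-E^w$,
$$J_0=1-\kappa P_1-\varepsilon P_2-\varepsilon\kappa(P_3-P_1-P_2).$$
Since $P_1f=0$ and $P_2\delta=0$, the coefficient of $\varepsilon\kappa$ in $\langle\bar\delta,J_0^{-1}f\rangle$ is
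$$\langle\delta,P_3f\rangle+\langle P_1\delta,P_2f\rangle=-\tfrac1{12}+\tfrac1{16}\ne0.$$

*Core 3.* Let $y$ be missing at rate $\varepsilon$. Then $J_0=1-\varepsilon+\varepsilon E^w$, so $J_0^{-1}f=(f-\varepsilon E^wf)/(1-\varepsilon)$. Also $\Delta\delta=(1-\varepsilon)(E^{yw}\delta-E^y\delta)$. Therefore
$$\Phi(0)=\varepsilon\,{\rm Cov}(E^y\delta,E^wy)=\varepsilon/24.$$

*Core 4.* Let $\delta$ be missing at rate $\varepsilon$. If $w$ is a separate copy, let $\kappa$ be the missingness rate of the variable it copies; otherwise put $\kappa=1$. Then
$$J_0=1-\varepsilon+\varepsilon E^w,\qquad\Delta=\kappa\{(1-\varepsilon)(1-E^\delta)+\varepsilon(E^w-E)\}.$$
Thus $\Delta\delta=\frac12\kappa\varepsilon(w-\frac12)$, and $J_0$ fixes this function. Note that ${\rm Cov}(y,f)=3/32$. If $w=y$, then $\Phi(0)=\frac12\kappa\varepsilon\,{\rm Cov}(y,f)\ne0$. If $w=x$, then $E^wf=0$ and
$$\Phi'(0)=\tfrac12\kappa^2\varepsilon\,\langle x-\tfrac12,\ f-E^yf\rangle=-\tfrac14\kappa^2\varepsilon\,{\rm Cov}(y,f)\ne0.\qquad∎$$

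### A.5 Inconsistency along a path to a cycle

To *attach a tail variable* to a binary variable $y$, add an independent bit $T$ with free success probability $\tau$ and free constant missingness rate $\varepsilon$. Give the indicator of $y$ separate free parameters for $T=0$ and $T=1$.

**Lemma A.5.** Take a cycle model, possibly with tail variables already attached, in which the mean of $y$ is biased for some parameter values. After attaching $T$ to $y$, the mean of $T$ is biased for some parameter values.

*Proof.* Call a pair $(m,v_{-m})$ for the original variables a *cell*. Let $Q^0,Q^1$ be the cell probabilities given $T=0,1$, and let $\pi^0,\pi^1$ be the corresponding maximisers. On each cell put $L=\pi^1(v_{-m})/\pi^0(v_{-m})$.

Suppose the mean of $T$ is never biased. Self-consistency gives
$$p^*(T=1)=(1-\varepsilon)\tau+\varepsilon\sum_{\text{cells}}\{(1-\tau)Q^0+\tau Q^1\}\;p^*(T=1\mid v_{-m}).$$
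The sum must therefore equal $\tau$. As $\varepsilon\to0$, the conditional probability tends to $\tau L/(1-\tau+\tau L)$. Rearranging yields
$$\sum_{\text{cells}}\frac{LQ^0-Q^1}{1+\tau(L-1)}=0\qquad(0<\tau<1).$$
This is an identity of rational functions of $\tau$. Letting $\tau\to\infty$ gives
$$Q^0(L=1)=Q^1(L=1).$$

Let $\mathcal K$ be the set of cells on which $L=1$ for all parameter values. By analyticity, $\{L=1\}=\mathcal K$ on a dense set of parameter values. Hence $Q^0(\mathcal K)=Q^1(\mathcal K)$ is a polynomial identity in the parameters, and it also holds on the boundary.

The cell in which everything is missing belongs to $\mathcal K$. Neither cell in which only $y$ is observed does. To see this, choose parameters for which $\pi^1$ gives $y$ the wrong mean, and let the missingness probabilities of $y$ given $T=0$ tend to zero. The mean under $\pi^0$ then tends to the correct one.

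Now make every other original variable always missing, and make $y$ missing exactly when $T=1$. This gives $Q^1(\mathcal K)=1$ and $Q^0(\mathcal K)=0$, a contradiction. ∎

By analyticity, the biases in Lemmas A.4 and A.5 also occur when all missingness probabilities are as small as we please. Lemma A.1(ii) then applies.

### A.6 Embedding these models in an m-DAG

**Choosing a route.** Call an indicator *useful* if it belongs to a tainted variable or has a directed path to one that does. Give each useful indicator of an untainted variable a fixed pointer to a child nearer to a tainted variable's indicator. Following the pointers gives a *run*, which stops at the first indicator of a tainted variable.

Each tainted block has an open walk to the indicator of a tainted variable. Fix one such walk. After its first indicator it must follow arrows, so that indicator is useful. Call the preceding vertex the block's *port*. Call the block in which the ensuing run ends its *successor*. Under Assumption S, the port is a member of the block.

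Starting from a tainted block $D_0$ and taking successors gives distinct blocks $D_0,\dots,D_r$, where the successor of $D_r$ is some $D_s$. Runs that meet coincide afterwards. Hence only the runs from $D_{s-1}$ and $D_r$ can meet.

**Walks within a block.** Call a walk *admissible* if it avoids indicators, visits each incomplete variable at most once, has all its colliders in $V$, and has no other vertex in $C$. For a walk to a port, we count the arrow out of the port as its last edge.

Concatenate open walks and delete the stretches between repeated visits to an incomplete variable. This joins any member of a block to any other member, or to the port, by an admissible walk. All incomplete variables on it belong to that block.

**Transmitting a value.** Give each vertex a separate coordinate for each of its occurrences on the walks we use. Unused substantive variables are constant.

Cut a walk at its colliders. Each piece has a source from which its arrows point away, and its other non-colliders copy the source. One source holds the value to be transmitted, and the others are independent and uniform. Each collider displays "=" if its two inputs agree, and displays both inputs otherwise.

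Incomplete colliders are always observed. Other incomplete variables on the walk are never observed, unless we explicitly *retain* them. The construction has two properties.

- The "=" events are jointly independent of the transmitted value. When all of them occur, every non-collider holds that value.
- Given any other set of displays, every non-collider on the walk is constant.

**Blocks other than $D_s$.** Retain the variable at which the incoming run ends, or the target variable in the case of $D_0$. Transmit a bit between it and the port.

For every block, the first indicator of the outgoing run is drawn with prescribed probabilities given the port, and later indicators copy it. If two runs meet, each instead copies its bit up to the meeting point, where the draw is made. Indicators inside a run belong to untainted variables, which are constant.

The blocks $D_0,\dots,D_{s-1}$ now supply tail variables. The blocks $D_{s+1},\dots,D_r$ supply $\xi_n,\dots,\xi_1$, coded as signs.

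**The block $D_s$.** Let $w$ be the variable at which the run from $D_r$ ends. Let $y$ be the variable at which the run from $D_{s-1}$ ends, or the target variable if $s=0$. Retain both, and take an admissible walk $\alpha$ from $w$ to the port.

1. If $y=w$, or $y$ is a non-collider of $\alpha$, transmit one bit along $\alpha$. This gives core 1.
2. If $y$ is a collider of $\alpha$, transmit independent bits along the two halves and let $y$ be their product. This gives core 3.
3. Otherwise, use Assumption S and write $j$ for the port. Follow an admissible walk from $y$ until it first meets an incomplete variable $z$ of $\alpha$. Branches lead from $z$ towards $y$, $w$ and the port's outgoing arrow, with no branch towards $w$ if $z=w$. Count their arrowheads at $z$.
   - *At most one.* Transmit one bit through $z$ along all branches. This gives core 1.
   - *Three.* Let $z$ be always observed and compare all three inputs. This gives core 1.
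   - *Two, with $z=w$.* Let $w$ be the product of independent bits transmitted from $y$ and $j$, and retain $j$. This gives core 2.
   - *Two, with $z\neq w$.* Let $z$ be never observed. It receives two independent bits and transmits along the third branch. Towards $w$ it sends their product, and retaining $j$ gives core 2. Towards $y$ it sends their product, giving core 3. Towards the port it sends both bits.

In the very last case, $y$ and $w$ are independent and jointly drive the next indicator. This is a cycle model with core 1, with $y$ attached as a tail variable to $\xi_n$. Every variable of that cycle can play the role of $w$, so Lemmas A.4 and A.5 again apply.

### A.7 Necessity in Theorems 3.1 and 3.2

Carry out this construction for a tainted target variable. Call the stratum in which all displays show "=" the *main stratum*. It has positive probability. In it, the retained variables follow a cycle model with tail variables attached, with any parameters we prescribe. By Lemmas A.4 and A.5, we can choose small missingness probabilities for which the target's mean is biased there.

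In any other stratum, at least one of $y$, $w$, $\delta$, a sign or a tail variable is constant. Constant variables can be removed by Lemma A.2, and so can the following.

- If $y$ or a tail variable is constant, the tail variable driving its indicator can be removed next, and so on up to the target.
- If $\xi_a$ is constant, including $\xi_0=w$, we can remove $\xi_{a+1},\dots,\xi_n$ in turn, then the core, then the tail variables.
- If $\delta$ is constant, we can remove the core at once, then the tail variables.

In each case the target's mean is correct in that stratum.

By Lemma A.1(ii), for every maximiser of $\Lambda$ the total bias equals the probability of the main stratum times the bias within it. This is non-zero, so Lemma A.3 shows that MI is inconsistent for the target variable. It is then inconsistent for any set containing that variable, which proves Theorem 3.2.

For Theorem 3.1, a cycle in the block graph provides a tainted block. Follow successors until they repeat, start at a block on the resulting cycle, and take $y=w$ as the target. Only case 1 arises, and it does not use Assumption S. ∎

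### A.8 Necessity in Theorem 3.3

Let $\mathcal A$ be the set of incomplete members of $X\cup\{Y\}$. The arrows into $Y$ place all of $\mathcal A$ in one block $D_0$, whether or not $Y$ is complete. Suppose this block is tainted. We first arrange the construction so that every member of $\mathcal A$ is retained, constant or always observed.

If $s\ge1$, take as target the member of $\mathcal A$ with the shortest admissible walk to the port. No other member lies on that walk.

If $s=0$, call a member of $\mathcal A$ *active* if it lies on $\alpha$ and is not a collider there.

- If none is active, take as $y$ a member lying on $\alpha$. If there is none, take the member with the shortest admissible walk to an incomplete variable of $\alpha$.
- If some are active, and either $Y$ is not active or only $Y$ is, retain all active members as copies in core 1.
- If $Y$ and a member of $X$ are both active, consider the first and last active members along $\alpha$. Replace the stretch between them by $x\to Y\leftarrow x'$ if both lie in $X$, and by the edge $x\to Y$ otherwise. If $Y$ becomes a collider, the preceding case applies. If not, retain $x$, $Y$ and $w$, and let $Y$ equal $x$ with probability $3/4$. This gives core 4.

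Let $x_0$ be the value of $X$ in which all displays show "=" and all retained members equal 1. Three situations remain.

*Only $Y$ is retained from $\mathcal A$.* In the main stratum, $1\{X=x_0\}\{Y-p(Y=1\mid x_0)\}$ differs from $Y$ by a constant. Its mean is biased there and correct in all other strata, by Section A.7.

*Core 4 occurs.* The "=" events are independent of $(x,Y)$, so $p(Y=1\mid x_0)=3/4$. In the main stratum, $1\{X=x_0\}(Y-\frac34)$ is the function $f$ of core 4, whose mean is biased by Lemma A.4. In every other stratum $w$, $\delta$ or a sign is constant, so the whole core is removed and the mean is correct.

*Only members of $X$ are retained from $\mathcal A$.* They all equal one bit $y$, whose mean is biased in the main stratum. Make $Y$ always observed. Using an arrow from a retained member into $Y$, give $Y$ an extra binary coordinate $Y'$ with success probability $\rho y$. Consider
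$$f=1\{X=x_0\}(Y'-\rho).$$
In strata with $Y'=1$, the bit $y$ is constant and $f$ has no bias. Conditioning on $Y'=0$ only reweights the two values of $y$, so the removal argument still applies outside the main stratum. In the main stratum with $Y'=0$ we have $f=-\rho y$. By continuity, its mean is biased for small $\rho>0$.

In each situation exactly one stratum contributes bias, for every maximiser of $\Lambda$. Lemma A.3 shows that MI is inconsistent for $p(y\mid x)$. ∎
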